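\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tH}{\tilde H}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Exact Error Asymptotics of Immersed Finite Element and Related Cartesian Mesh Methods for Elliptic Interface Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the leading error term for a general class of symmetric Cartesian mesh methods for elliptic interface problems in two and three dimensions. The methods in this class change the standard linear or multilinear finite element equations only within a bounded number of cells of the interface. For $L^2$ data and an interface whose curvature is nonzero almost everywhere, the squared energy error divided by $h$ converges to a surface integral, and the discrete solution operator equals $S+hS_1+o(h)$ in the operator norm of $L^2$. Both limits are given by a difference equation on the real line. As a consequence, the classic immersed finite element (IFE) methods have exact order $1/2$ in the energy norm and exact order $1$ in the $L^2$-norm. This holds for every coefficient jump and every solution whose gradient does not vanish identically on the interface, and a jump penalty alone does not improve it. We also prove that anisotropic coefficient averaging (subpixel smoothing) is only first order accurate, and that a planar patch test decides whether a method is optimal in the energy norm.
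\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)^d$, $d=2$ or $3$, be occupied by two materials. One fills an open set $\Omega^-$ whose closure lies in $\Omega$ and whose boundary $\Gamma$ is of class $C^3$. The other fills $\Omega^+=\Omega\setminus\overline{\Omega^-}$. The coefficient $\beta$ equals a positive constant $\beta^\pm$ in $\Omega^\pm$, with $\beta^+\ne\beta^-$. We study the accuracy of Cartesian mesh methods for the problem
\begin{align}
-\nabla\cdot(\beta\nabla u)&=f\quad\text{in }\Omega^-\cup\Omega^+, & u&=0\quad\text{on }\partial\Omega,\label{pde}\\
[u]&=0\quad\text{on }\Gamma, & [\beta\partial_nu]&=0\quad\text{on }\Gamma.\label{jump}
\end{align}
Here $n$ is the unit normal pointing into $\Omega^+$, and $[v]=v^+-v^-$.

On a mesh that ignores $\Gamma$, the standard finite element method has energy error of order $h^{1/2}$ \cite{Babuska}. Two popular remedies keep its unknowns and its element by element assembly. One replaces $\beta$ in each cut cell by an anisotropic average. It is called subpixel smoothing in photonics \cite{Farjadpour} and the composite voxel method in micromechanics \cite{Kabel}. The other replaces the shape functions in each cut element by piecewise polynomials that satisfy \eqref{jump} across a plane. This gives the classic linear, bilinear and trilinear IFE methods \cite{LiLinWu,HeLinLin08,Vallaghe}.

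IFE spaces approximate optimally \cite{LiLinLinRogers,HeLinLin08,GuoLin}, and many computations suggested that the classic methods converge optimally too. However, the established energy bound is only $O(h^{1/2})$ \cite{HeLinLin12}. Lin, Lin and Zhang \cite{LLZ} recorded the optimal bound as an open problem, despite earlier attempts such as \cite{ChouKwakWee}, and observed a loss of accuracy on very fine meshes. They added flux and penalty terms on interface edges and proved optimal convergence for the resulting partially penalized methods. Later work has mostly developed methods with such terms; see, for example, \cite{GuoLinZhuang,Ji22}. For nonconforming IFE methods without edge terms, Ji, Wang, Chen and Li \cite{Ji23} identified the term that obstructs an optimal bound and exhibited the loss numerically. We know of no proof of a lower bound for the classic methods.

The order of subpixel smoothing is also in dispute. Second order convergence was reported in \cite{Farjadpour}. Werner, Bauer and Cary \cite{WBC} found first order errors at high resolution and expressed the belief that all the variants they tested are ultimately first order.

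Both questions are delicate for the same reason. The element matrices along a curved interface are neither periodic nor slowly varying, and they create a discrete boundary layer. We use the fact that, for a planar interface, the equation at a node depends only on its signed distance from the plane. The layer is therefore described by a function of one real variable. Along a curved interface the scaled distances of the nodes become equidistributed.

This leads to two symmetric $d\times d$ matrices $\bQ(n)$ and $\bM(n)$ for each method. Let $\xi(u)=\nabla_\Gamma u+(\beta\partial_nu)n$. Theorem \ref{th:main} states that
\[
\frac{a_h(u_h-I_hu,u_h-I_hu)}{h}\to\int_\Gamma\bQ(n)\xi(u)\cdot\xi(u),\qquad
\frac{(S_hf-u,\phi)}{h}\to\int_\Gamma\bM(n)\xi(u)\cdot\xi(w),
\]
where $a_h$ is the discrete bilinear form, $u_h$ holds the computed nodal values, $S_hf$ is the computed solution, and $w$ solves \eqref{pde}--\eqref{jump} with data $\phi$. The second limit is uniform for $f$ and $\phi$ in bounded sets of $L^2(\Omega)$. It also gives the first order error of every eigenvalue. We draw three conclusions.
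\begin{itemize}
\item For the classic IFE methods, $\bM=\bQ$ is positive definite for almost every direction. Their exact orders are thus $1/2$ and $1$ (Theorem \ref{th:classic}), which answers the question in \cite{LLZ} negatively. The orders stay the same if the penalty of \cite{LLZ} is added without the flux terms.
\item For anisotropic averaging, $\bM$ is positive definite on the tangent space for almost every direction. The method is first order, even away from $\Gamma$ (Theorem \ref{th:average}). This confirms the expectation of \cite{WBC} for the scalar equation.
\item A method that depends on the interface in a Lipschitz way is optimal in the energy norm if and only if it reproduces the piecewise linear solutions for planar interfaces. Otherwise its order is exactly $1/2$ for generic data (Theorem \ref{th:patch}).
\end{itemize}

Several ideas come from elsewhere. The last condition is an interface version of the patch test of Irons \cite{Irons}. We adapt the notion of strong two-scale convergence \cite{Allaire}. The passage from quasiperiodic coefficients to a degenerate problem on their hull follows Kozlov \cite{Kozlov}; see \cite{GVM} for boundary layers with irrational normals. The form of $S_1$ is analogous to the polarization formula of Capdeboscq and Vogelius \cite{CV} for inclusions of small volume. Our results concern symmetric methods for the scalar equation. The constants depend on $\beta^\pm$, and we obtain no rate for the remainder $o(h)$.

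Section 2 describes the methods. Section 3 defines $\bQ$ and $\bM$ and proves their positivity properties. Section 4 contains the error analysis, and Section 5 compares the result with published computations.

\section{Local interface methods}

For $h=1/N$, divide $\Omega$ into the cubes $K_z=z+h\hat K$, where $\hat K=[0,1]^d$ and $z\in\cZ_h\subset h\Z^d$. The mesh $\cT_h$ consists of these cubes or, if $d=2$, of the triangles cut from them by the diagonals in the direction $(1,1)$. Let $V_h\subset H^1_0(\Omega)$ be the corresponding multilinear or linear finite element space and $I_h$ the nodal interpolation. We write $\lambda_m$ for the nodal basis function of $m\in\Z^d$ on the same mesh of $\R^d$ with $h=1$.

Let $s$ be the signed distance to $\Gamma$, positive in $\Omega^+$. Near $\Gamma$, let $\pi$ be the closest point projection and $n=\nabla s$. We always take $h$ small enough. The constants $c,C>0$ are independent of $h$ and the data.

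The space $\tH^r(\Omega)$ consists of the $u\in H^1(\Omega)$ whose restrictions to $\Omega^\pm$ are in $H^r$; its norm is $\norm{u}_r$. We denote the Stein extensions of these restrictions by $u^\pm$ and put $\norm{u}_{2,\omega}^2=\norm{u^+}_{H^2(\omega)}^2+\norm{u^-}_{H^2(\omega)}^2$. Let $a(u,v)=\int_\Omega\beta\nabla u\cdot\nabla v$. The solution operator $S:f\mapsto u$ is bounded from $L^2(\Omega)$ to $\tH^2(\Omega)$ \cite{HuangZou}. Hence $f\mapsto\xi(Sf)$ is compact from $L^2(\Omega)$ to $L^2(\Gamma)^d$. We will use the standard strip inequality
\begin{equation}\label{strip}
\norm{v}_{L^2(\{|s|<Ch\})}\le C'h^{1/2}\norm{v}_{H^1(\Omega)}.
\end{equation}

Fix a finite stencil $\Lambda\subset\Z^d\setminus\{0\}$ that contains the nonzero vertices of $\hat K$. Extend $v\in V_h$ by zero and set
\[
D_hv(z)=\Big(\frac{v(z+hm)-v(z)}{h}\Big)_{m\in\Lambda}\in\R^\Lambda .
\]
A \emph{local interface method} finds $u_h\in V_h$ such that
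\begin{equation}\label{scheme}
a_h(u_h,v):=h^d\sum_{z\in\cZ_h}A_h(z)D_hu_h(z)\cdot D_hv(z)=(f,E_hv)\qquad\forall v\in V_h,
\end{equation}
and returns $S_hf=E_hu_h$. Here $E_h:V_h\to L^2(\Omega)$ is a linear reconstruction. Let $A^0=(\int_{\hat K}\nabla\lambda_m\cdot\nabla\lambda_{m'})_{m,m'\in\Lambda}$ be the standard element matrix. We assume the following for some $L\ge2\max_{m\in\Lambda}|m|$, and we call $\cB_h=\{z\in\cZ_h:|s(z)|\le Lh\}$ the band.
\begin{description}
\item[(H1)] The matrices $A_h(z)$ are symmetric, $|A_h(z)|\le C$, and $A_h(z)\zeta\cdot\zeta\ge c\sum_{j=1}^d\zeta_{e_j}^2$ for $\zeta\in\R^\Lambda$.
\item[(H2)] For $z\notin\cB_h$ we have $A_h(z)=\beta(z)A^0$ and $E_hv=v$ on $K_z$. For all $z$ we have $\norm{E_hv-v}_{L^2(K_z)}\le Ch\norm{\nabla v}_{L^2(K_z)}$.
\item[(H3)] There is a continuous matrix function $A(n,t)$ of a unit vector $n$ and $t\in\R$ that satisfies (H1), equals $\beta^\pm A^0$ for $\pm t\ge L$, and fulfills
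\[
\varepsilon_h:=\max_{z\in\cB_h}\big|A_h(z)-A(n(z),s(z)/h)\big|\to0 .
\]
\end{description}
Thus $A(n,t)$ is the matrix that the method uses, on the unit mesh, for the plane $t+n\cdot x=0$. By (H1) and telescoping, with constants independent of $h$,
\begin{equation}\label{equiv}
a_h(v,v)\simeq\norm{\nabla v}_{L^2(\Omega)}^2\simeq h^d\sum_z|D_hv(z)|^2\qquad\forall v\in V_h .
\end{equation}
In particular, \eqref{scheme} is uniquely solvable. We now describe the two families of main interest.

\medskip\noindent\textbf{Classic IFE methods.}
For each element $T$ near $\Gamma$, choose an affine function $s_T$ with unit gradient $n_T$ such that $|s_T-s|\le Ch^2$ on $T$. We require that $s_T$ not change sign in $T$ if $T$ does not meet $\Gamma$. For $d=2$ the usual choice vanishes at the two points where $\Gamma$ crosses $\partial T$.

Suppose $s_T$ changes sign in $T$, and put $s_T^+=\max(s_T,0)$. An IFE function on $T$ has the form $w+c_Ts_T^+$, where $w$ is a standard shape function and the flux jump has mean zero on $T\cap\{s_T=0\}$. With a bar for this mean, the condition reads $c_T=\gamma\,\overline{\partial_{n_T}w}$, where $\gamma=\beta^-/\beta^+-1$. The IFE function with the nodal values of $v\in V_h$ is
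\begin{equation}\label{ife}
E_hv=v+c_T(v)\,(s_T^+-I_hs_T^+),\qquad
c_T(v)=\frac{\gamma\,\overline{\partial_{n_T}v}}{1+\gamma\,\overline{\partial_{n_T}I_hs_T^+}} .
\end{equation}
Each $\partial_jI_hs_T^+$ is a convex combination of difference quotients along edges parallel to $e_j$, so it lies between $0$ and $(n_T)_j$. Hence $0\le\partial_{n_T}I_hs_T^+\le1$, and the denominator lies between $1$ and $\beta^-/\beta^+$. On all other elements $E_hv=v$. For a fixed $\sigma^0\ge0$, let
\begin{equation}\label{norm}
\norm{v}_h^2=\sum_{T\in\cT_h}\int_T\beta|\nabla v|^2+\frac{\sigma^0}{h}\sum_B\int_B[v]^2,
\end{equation}
where $B$ runs over the interior edges or faces, and define $a_h$ by $a_h(v,v)=\norm{E_hv}_h^2$. The classic methods have $\sigma^0=0$. We use the same name when $\sigma^0>0$.

\medskip\noindent\textbf{Averaged coefficient methods.}
Here $E_hv=v$. On a cube $K=K_z$ that meets $\Gamma$, the coefficient is replaced by
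\[
\beta_K=\langle\beta\rangle_K(I-nn^T)+\langle\beta^{-1}\rangle_K^{-1}\,nn^T,
\]
where $n=n(z)$ and $\langle\cdot\rangle_K$ is the mean over $K$. One uses multilinear elements and integrates exactly.

For $d=2$ we also allow the four point vertex rule on every square. Outside the band this gives the element matrix of linear elements, which we then take as $V_h$. With $\beta=1/\epsilon$, this version is the spatial operator for transverse electric waves of the stable form of subpixel smoothing, called wc07mod in \cite{WBC}.

\begin{lemma}\label{lem:class}
Both families satisfy (H1)--(H3).
\end{lemma}
\begin{proof}
The eigenvalues of $\beta_K$ lie between $\beta^-$ and $\beta^+$, and $\beta_K$ depends continuously on the normal and the volume fraction. After scaling, $\Gamma$ differs from its tangent plane by $O(h)$. This settles the second family.

For the first family take $\Lambda=\{0,1,2\}^d\setminus\{0\}$, and assign the face between $K_z$ and $K_{z+he_j}$ to $z$. The upper bound in (H1) and property (H2) follow from \eqref{ife}.

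The lower bound is proved as in \cite[Section 3]{LLZ}. The larger of the two pieces of $T$ contains a ball of radius $ch$. So $\norm{\nabla E_hv}_{L^2(T)}$ controls the gradient on $T$ of one of the polynomials $w$ and $w+c_Ts_T$. The flux condition bounds $c_T$ in terms of either of them. It follows that the gradient of $v=w+c_TI_hs_T^+$ is controlled too.

Finally, on the unit mesh, $E_hv$ depends continuously on the plane in the norms of $H^1(T)$ and $L^\infty(T)$. This is clear while the plane meets the interior of $T$. When it approaches a supporting plane, $s_T^+-I_hs_T^+$ tends to zero in both norms and $c_T(v)$ stays bounded. The scaled planes $s_T=0$ differ from the scaled tangent plane by $O(h)$, so (H3) follows from uniform continuity.
\end{proof}

\section{Residuals for planar interfaces}

In this section $h=1$ and the interface is the plane $s(x):=t+n\cdot x=0$. Write $\xi\in\R^d$ as $\xi=b+qn$ with $b\cdot n=0$, and let $\psi(r)=r/\beta^\pm$ for $\pm r\ge0$. The function
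\[
U_\xi(x)=b\cdot x+q\,\psi(s(x))
\]
solves the homogeneous equation and satisfies \eqref{jump}. Its flux is $\sigma_\xi=\beta b+qn$, which equals $\sigma^\pm=\beta^\pm b+qn$ on the two sides. Define
\[
G_\xi(t)=\big(U_\xi(m)-U_\xi(0)\big)_{m\in\Lambda},\qquad
\Sigma_\xi(t)=\Big(\int_{\hat K}\sigma_\xi\cdot\nabla\lambda_m\Big)_{m\in\Lambda},\qquad
g_\xi=AG_\xi-\Sigma_\xi,
\]
and define a symmetric matrix $P(n,t)$ by
\[
P\xi\cdot\xi'=AG_\xi\cdot G_{\xi'}-\int_{\hat K}\sigma_\xi\cdot\nabla U_{\xi'} .
\]
All these quantities are continuous in $(n,t)$ and linear in $\xi$. Moreover, $g_\xi$ and $P$ vanish for $|t|\ge L$.

For functions of $t$, introduce the difference operator $D$ and its adjoint:
\[
D\chi(t)=\big(\chi(t+n\cdot m)-\chi(t)\big)_{m\in\Lambda},\qquad
D^*Y(t)=\sum_{m\in\Lambda}\big(Y_m(t-n\cdot m)-Y_m(t)\big).
\]
The \emph{planar residual} $r_\xi=D^*(AG_\xi)$ is the value of the discrete form on the pair $(I_hU_\xi,\lambda_0)$. In the same way, $D^*\Sigma_\xi=\int_{\R^d}\sigma_\xi\cdot\nabla\lambda_0=0$. Hence $r_\xi=D^*g_\xi$. The method \emph{passes the patch test} if $r_\xi\equiv0$ for all $n$ and $\xi$.

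Let $\cH_n$ be the closure of $D(L^2(\R))$ in $L^2(\R;\R^\Lambda)$. Telescoping gives $\norm{D\chi}\le C\sum_j\norm{(D\chi)_{e_j}}$, so by (H1) the form $\int AX\cdot X'\,dt$ is coercive on $\cH_n$. There is thus a unique $X_\xi$ with
\begin{equation}\label{cell}
X_\xi\in\cH_n,\qquad D^*(AX_\xi+g_\xi)=0 .
\end{equation}
We define the symmetric matrices
\begin{equation}\label{QPM}
\bQ(n)\xi\cdot\xi'=\int_\R AX_\xi\cdot X_{\xi'}\,dt,\qquad
\bP(n)=\int_\R P(n,t)\,dt,\qquad \bM=\bQ-\bP .
\end{equation}

\begin{lemma}\label{lem:Q}
The matrices $\bQ$ and $\bM$ are bounded and measurable in $n$, and
\begin{equation}\label{var}
\bQ(n)\xi\cdot\xi=\sup_{\chi\in C_c(\R)}\int_\R\big(-2r_\xi\chi-AD\chi\cdot D\chi\big)dt\ \ge\ c\norm{r_\xi}_{L^2(\R)}^2 .
\end{equation}
In particular, $\bQ(n)\xi\cdot\xi=0$ if and only if $r_\xi\equiv0$.
\end{lemma}
\begin{proof}
The equality is the variational form of \eqref{cell}. It shows that $\bQ(n)\xi\cdot\xi$ is lower semicontinuous in $n$ and that it vanishes when $r_\xi\equiv0$. The lower bound follows by taking $\chi=-cr_\xi$ with $c$ small. Coercivity gives $\norm{X_\xi}\le C\norm{g_\xi}\le C|\xi|$.
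\end{proof}

We next compute $r_\xi$ for the classic IFE methods. Since $U_\xi$ is itself a continuous IFE function, $P\equiv0$ and the penalty does not contribute to $r_\xi$. Consider a position of the plane for which exactly one node $y$ in the support of $\lambda_0$ has $s(y)>0$. Put $\tau=s(y)$ and $T^+=T\cap\{s>0\}$. Then $I_hs^+=\tau\lambda_y$ on this support. From \eqref{ife}, $\sigma_\xi\cdot n=q$ and $\int\sigma_\xi\cdot\nabla\lambda_0=0$, we obtain
\begin{equation}\label{corner}
r_\xi=\sum_{T\ni0,y}c_T(\lambda_0)\Big(q|T^+|-\tau\int_T\sigma_\xi\cdot\nabla\lambda_y\Big).
\end{equation}

\subsection{Residuals for linear IFE functions}

\begin{lemma}\label{lem:linear}
For the classic linear IFE method, $\bM(n)=\bQ(n)$, and this matrix is positive definite for all but finitely many $n$.
\end{lemma}
\begin{proof}
After excluding finitely many $n$, we may assume that exactly one of the six neighbors $y$ of the origin maximizes $n\cdot y$. Then \eqref{corner} applies for small $\tau>0$. Since $|T^+|=O(\tau^2)$ and $c_T(\lambda_0)=\gamma\,n\cdot\nabla\lambda_0+O(\tau)$,
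\[
r_\xi=-\gamma\tau\,n^TB_y\sigma^-+O(\tau^2),\qquad B_y=\int\nabla\lambda_0\,(\nabla\lambda_y)^T .
\]
We have $B_{-y}=B_y$, and direct calculation gives
\[
B_{(1,1)}=\frac12\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\quad
B_{(1,0)}=\frac12\begin{pmatrix}-2&1\\1&0\end{pmatrix},\quad
B_{(0,1)}=\frac12\begin{pmatrix}0&1\\1&-2\end{pmatrix}.
\]
Suppose $r_\xi\equiv0$. Then $n^TB_y\sigma^-=0$. The IFE space does not change if the names of the two sides are exchanged. The same argument with $-n$ and $-y$ therefore gives $n^TB_y\sigma^+=0$. As $\sigma^+-\sigma^-=[\beta]b$, we find $n^TB_yb=0$ and then $q\,n^TB_yn=0$.

Each $B_y$ is symmetric and is not a multiple of the identity. So $n^TB_yn$ and $n^TB_yn^\perp$ are nonzero quadratic forms in $n$, and each vanishes in finitely many directions. For all other $n$ we conclude that $b=0$ and $q=0$. Now apply Lemma \ref{lem:Q}.
\end{proof}

\subsection{Residuals for bilinear and trilinear IFE functions}

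We call $n$ \emph{generic} if $|n_1|,\dots,|n_d|$ are nonzero and distinct.

\begin{lemma}\label{lem:multi}
For the classic bilinear and trilinear IFE methods, $\bM(n)=\bQ(n)$, and this matrix is positive definite for every generic $n$.
\end{lemma}
\begin{proof}
By reflection we may assume that all $n_j>0$. Take $y=(1,\dots,1)$ and $0<\tau<\min_jn_j$. Only $T=\hat K$ occurs in \eqref{corner}. In the coordinates $\eta=y-x$, the set $T^+$ is the simplex $\{\eta_j\ge0,\ n\cdot\eta<\tau\}$, and $|T^+|=\tau^d/(d!\prod_jn_j)$. Since $\lambda_0=\prod_j\eta_j$, we have $\partial_n\lambda_0<0$ in the interior of $T$, and so $c_T(\lambda_0)\ne0$.

Thus $r_\xi\equiv0$ implies, for all small $\tau$,
\begin{equation}\label{poly}
q|T^+|=\tau\,2^{1-d}\sigma^-\cdot y+\tau[\beta]\int_{T^+}b\cdot\nabla\lambda_y .
\end{equation}
The last term is $O(\tau^{d+1})$. Comparing the terms of order $\tau$ and $\tau^d$ gives $\sigma^-\cdot y=0$ and $q=0$. Hence $\sum_jb_j=0$.

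On $T^+$ we have $\partial_j\lambda_y=\prod_{i\ne j}(1-\eta_i)=1-\sum_i\eta_i+\eta_j+O(\tau^2)$. Therefore $b\cdot\nabla\lambda_y=\sum_jb_j\eta_j+O(\tau^2)$. The mean of $\eta_j$ over $T^+$ is $\tau/((d+1)n_j)$, so the term of order $\tau^{d+2}$ in \eqref{poly} gives $\sum_jb_j/n_j=0$. Together with $b\cdot n=0$, we have
\[
\sum_jb_jn_j^{\,l}=0,\qquad l=-1,0,1 .
\]
Since $d\le3$ and the $n_j$ are distinct, this Vandermonde system forces $b=0$. Now apply Lemma \ref{lem:Q}.
\end{proof}

\subsection{Residuals for averaged coefficients}

\begin{lemma}\label{lem:avg}
For an averaged coefficient method, $\bM(n)b\cdot b=\bQ(n)b\cdot b>0$ whenever $n$ is generic, $b\cdot n=0$ and $b\ne0$.
\end{lemma}
\begin{proof}
Here $U_b=b\cdot x$ and $\beta_Kb=\langle\beta\rangle_Kb$. Hence $Pb\cdot b=0$ and $\bM b\cdot b=\bQ b\cdot b$. Let $\vartheta(t)=\langle\beta\rangle_{\hat K}$ and $\mathsf T_j\vartheta(t)=\vartheta(t-n_j)$. Both integration rules give the exact mean of the gradient of a multilinear function. Summing over the $2^d$ cubes at the origin, we find
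\[
r_b=2^{1-d}\sum_jb_j(\mathsf T_j-1)\prod_{i\ne j}(\mathsf T_i+1)\,\vartheta .
\]
The derivative $\vartheta'$ has compact support and integral $[\beta]\ne0$, so its Fourier transform is nonzero near $k=0$. If $r_b\equiv0$, we differentiate and take Fourier transforms to get $\sum_jb_j\tan(kn_j/2)=0$ for small $k$. All odd Taylor coefficients of the tangent are nonzero, so $\sum_jb_jn_j^{2l+1}=0$ for every $l\ge0$. For generic $n$ this forces $b=0$.
\end{proof}

\section{Error asymptotics for local interface methods}

We assume (H1)--(H3). Until Remark \ref{rem:flat} we also assume:
\begin{description}
\item[(G)] The curvature of $\Gamma$ (the Gauss curvature if $d=3$) is nonzero almost everywhere.
\end{description}
This holds for every real analytic $\Gamma$. The normal map is a local diffeomorphism where the curvature is nonzero. Under (G), the preimage of a null set of directions is therefore a null set of $\Gamma$.

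We first compare $u=Sf$ with a planar solution. For a node $z$ with $|s(z)|\le2Lh$, let $\omega_z$ be the ball with center $\pi z$ and radius $4Lh$. Let $\xi_z$ be the mean of $\xi(u)$ over $\Gamma\cap\omega_z$, and let $\delta_z=h^{1-d/2}\norm{u}_{2,\omega_z}$. The balls have bounded overlap, so
\begin{equation}\label{sums}
h^{d-1}\sum_z|\xi_z|^2\le C\norm{\xi(u)}_{L^2(\Gamma)}^2,\qquad h^{d-1}\sum_z\delta_z^2\le Ch\norm{u}_2^2 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $s_0$ be affine with unit gradient $n_0$, and let $|s_0-s|\le Ch^2$ on $\omega_z$. Write $\xi_z=b+qn_0$ with $b\cdot n_0=0$. Let $U_z=b\cdot x+q\psi(s_0)+\mathrm{const}$, normalized by $U_z(\pi z)=u(\pi z)$, and let $\sigma_z$ be its flux for the planar interface $s_0=0$. Then
\begin{gather}
\norm{u-U_z}_{L^\infty(\omega_z)}\le Ch\delta_z,\qquad h|\xi_z|\le C\delta_z,\label{loc1}\\
\norm{\nabla(u-U_z)}_{L^2(\omega_z)}+\norm{\beta\nabla u-\sigma_z}_{L^2(\omega_z)}\le Ch^{d/2}\big(\delta_z+h^{1/2}|\xi_z|\big).\label{loc2}
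\end{gather}
\end{lemma}
The proof is in Appendix \ref{app}. Unless we say otherwise, $s_0=0$ is the tangent plane at $\pi z$.

For $F\in C_c(\Gamma\times\R)$, define the grid function $F^h(z)=F(\pi z,s(z)/h)$ near $\Gamma$, and $F^h(z)=0$ elsewhere. A function of $(n,t)$ is regarded as a function on $\Gamma\times\R$ through $n=n(y)$.

\begin{lemma}\label{lem:equi}
For every $F\in C_c(\Gamma\times\R)$, we have $h^{d-1}\sum_zF^h(z)\to\int_\Gamma\int_\R F\,dt\,dy$.
\end{lemma}
\begin{proof}
Choose $\varrho\in C_c([0,\infty))$ with $\int_{\R^{d-1}}\varrho(|\eta|)\,d\eta=1$, and put
\[
\Phi(y,x)=\varrho\big(|x-(x\cdot n(y))n(y)|\big)\,F(y,x\cdot n(y)),\qquad y\in\Gamma,\ x\in\R^d .
\]
This function is continuous and has compact support. Parametrize $\Gamma$ near $\pi z$ as $y=\pi z+h\eta+O(h^2)$ with $\eta$ tangent. Uniformly in $z$, this gives
\[
h^{1-d}\int_\Gamma\Phi\big(y,(z-y)/h\big)\,dy=F^h(z)+o(1).
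\]
The integral and $F^h(z)$ vanish except at $O(h^{1-d})$ nodes. Summing over $z$, we get
\[
h^{d-1}\sum_zF^h(z)=\int_\Gamma\Theta(y,y/h)\,dy+o(1),\qquad\Theta(y,x)=\sum_{m\in\Z^d}\Phi(y,m-x).
\]
The function $\Theta$ is continuous and $\Z^d$-periodic in $x$, with mean $\int_\R F(y,t)\,dt$.

Approximate $\Theta$ uniformly by its Fej\'er means in $x$. It then suffices to show that $\int_\Gamma\theta(y)e^{2\pi ik\cdot y/h}dy\to0$ for continuous $\theta$ and $k\in\Z^d\setminus\{0\}$. The tangential gradient of $y\mapsto k\cdot y$ vanishes only where $n(y)$ is parallel to $k$, and this is a null set by (G). By the coarea formula, the image of $\theta\,dy$ under this map is absolutely continuous. The Riemann--Lebesgue lemma finishes the proof.
\end{proof}

For vector valued grid functions, set $\langle Y,Y'\rangle_h=h^{d-1}\sum_zY(z)\cdot Y'(z)$, with norm $|Y|_h$. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Gamma\times\R)$. We say that $Y_h\Rightarrow Y$ if for every $\varepsilon>0$ there is an $F\in C_c(\Gamma\times\R)$ with
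\[
\norm{Y-F}\le\varepsilon,\qquad\limsup_{h\to0}|Y_h-F^h|_h\le\varepsilon .
\]
This convergence is linear. By Lemma \ref{lem:equi} and (H3), if $Y_h\Rightarrow Y$ and $Y_h'\Rightarrow Y'$, then
\begin{equation}\label{rules}
\langle Y_h,Y_h'\rangle_h\to\langle Y,Y'\rangle,\qquad A_hY_h\Rightarrow AY .
\end{equation}

Let $e_h=u_h-I_hu$, and define
\[
\Sigma_h(z)=\Big(h^{-d}\int_{K_z}\beta\nabla u\cdot(\nabla\lambda_m)\big(\tfrac{x-z}{h}\big)\,dx\Big)_{m\in\Lambda},\qquad
g_h=A_hD_hI_hu-\Sigma_h .
\]
For $v\in V_h$ we have $(f,v)=a(u,v)=h\langle\Sigma_h,D_hv\rangle_h$. Subtracting this from \eqref{scheme} gives the error equation
\begin{equation}\label{erreq}
\langle A_hD_he_h+g_h,D_hv\rangle_h=h^{-1}(f,E_hv-v).
\end{equation}
By (H2) and \eqref{equiv}, the right side is at most $Ch^{1/2}\norm{f}_{L^2(\Omega)}|D_hv|_h$ in absolute value.

In the next two lemmas, the data $f$ and $\phi$ may depend on $h$. We assume that they converge weakly in $L^2(\Omega)$ to $f_0$ and $\phi_0$. Then $u=Sf$ and $w=S\phi$ are bounded in $\tH^2(\Omega)$, and by compactness
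\[
\xi(u)\to\xi_0:=\xi(Sf_0),\qquad\xi(w)\to\xi_0':=\xi(S\phi_0)\qquad\text{in }L^2(\Gamma)^d .
\]

\begin{lemma}\label{lem:cons}
We have $\norm{u-E_hI_hu}_{L^2(\Omega)}\le Ch^{3/2}\norm{u}_2$ and $g_h\Rightarrow g_{\xi_0}$. Moreover,
\begin{equation}\label{excess}
h^{-1}\big(a_h(I_hu,I_hw)-a(u,w)\big)\to\int_\Gamma\bP(n)\xi_0\cdot\xi_0' .
\end{equation}
\end{lemma}
\begin{proof}
For $z\in\cB_h$, evaluate the planar quantities at $(n,t)=(n(z),s(z)/h)$. Lemma \ref{lem:local} gives
\begin{equation}\label{GS}
|D_hI_hu(z)-G_{\xi_z}|+|\Sigma_h(z)-\Sigma_{\xi_z}|\le C\big(\delta_z+h^{1/2}|\xi_z|\big).
\end{equation}
By \eqref{sums}, the right side has $|\cdot|_h$-norm at most $Ch^{1/2}\norm{u}_2$.

By \eqref{loc1}, the oscillation of $u$ on a band cube is at most $Ch(|\xi_z|+\delta_z)$. Together with (H2) and \eqref{sums}, this bounds $u-E_hI_hu$ on the band by $Ch^{3/2}\norm{u}_2$ in $L^2$. On the other cubes standard interpolation gives $O(h^2)$. This proves the first claim.

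Let $\Omega_h$ be the union of the cubes outside the band. On such a cube, $g_h(z)$ consists of the means of $\beta\nabla(I_hu-u)\cdot(\nabla\lambda_m)(\frac{x-z}{h})$. These cubes therefore contribute at most $Ch^{-1/2}\norm{\nabla(I_hu-u)}_{L^2(\Omega_h)}\le Ch^{1/2}\norm{u}_2$ to $|g_h|_h$. With \eqref{GS} and (H3), we obtain
\begin{equation}\label{gh}
|g_h-g_{\xi_z}|_h\le C(h^{1/2}+\varepsilon_h)\norm{u}_2,
\end{equation}
where $g_{\xi_z}$ is taken to be zero outside the band.

Let $H$ be a continuous matrix function on $\Gamma\times\R$ supported in $|t|\le2L$. We claim that $H^h(z)\xi_z\Rightarrow H\xi_0$. If $\xi(u)$ is replaced by a fixed continuous field, this follows from uniform continuity. The general case follows by approximation, using the first inequality in \eqref{sums}, which holds for any field in $L^2(\Gamma)^d$. Taking for $H$ the matrix of $\xi\mapsto g_\xi$, we get $g_h\Rightarrow g_{\xi_0}$.

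For \eqref{excess}, let $\xi_z'$ be the local means of $\xi(w)$. By \eqref{GS}, \eqref{loc2}, \eqref{sums} and (H3), the band contributes
\begin{equation}\label{bandP}
h^{d-1}\sum_{z\in\cB_h}P^h(z)\xi_z\cdot\xi_z'+O(h^{1/2}+\varepsilon_h)
\end{equation}
to the left side. Apply the claim once with $H=P$, and once with $H$ equal to a cutoff function in $t$ that is $1$ on $[-L,L]$. By \eqref{rules}, the sum converges to $\int_\Gamma\bP\xi_0\cdot\xi_0'$.

The remaining cubes contribute $h^{-1}$ times
\[
\int_{\Omega_h}\beta\nabla(I_hu-u)\cdot\nabla w+\int_{\Omega_h}\beta\nabla(I_hw-w)\cdot\nabla u+O(h^2).
\]
By Green's formula, with $\nu$ the outer normal, the first integral equals
\[
\int_{\Omega_h}(I_hu-u)\phi+\int_{\partial\Omega_h\setminus\partial\Omega}\beta(I_hu-u)\,\partial_\nu w .
\]
The first of these terms is $O(h^2)$. On $\partial\Omega_h\setminus\partial\Omega$, the scaled trace inequality and \eqref{strip} give $\norm{I_hu-u}_{L^2}\le Ch^{3/2}\norm{u}_2$ and $\norm{\nabla w}_{L^2}\le C\norm{w}_2$. So the first integral is $O(h^{3/2})$, and the same holds for the second. This proves \eqref{excess}.
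\end{proof}

The next lemma identifies the boundary layer.

\begin{lemma}\label{lem:layer}
We have $D_he_h\Rightarrow X$, where $X(y,\cdot)$ is the solution $X_{\xi_0(y)}$ of \eqref{cell} for the normal $n(y)$.
\end{lemma}
\begin{proof}
Let $D$ act on $L^2(\Gamma\times\R)$ in the variable $t$, with $n=n(y)$. Let $\cH$ be the closure of its range, so that $\cH^\perp=\ker D^*$. On $\R^\Lambda$-valued functions consider the bounded self-adjoint operator
\[
\cC=D^*D-DD^*,
\]
where the scalar operator $D^*D$ acts on each component.

Under the Fourier transform in $t$, the operator $D$ becomes multiplication by the vector $\zeta(k)=(e^{ikn\cdot m}-1)_{m\in\Lambda}$, which is nonzero for almost every $k$. The operator $\cC$ becomes $|\zeta|^2I-\zeta\zeta^*$. It follows that $\ker\cC=\cH$, and hence that the range of $\cC$ is dense in $\ker D^*$. It also follows that a function lies in $\cH$ exactly when its restriction to $\{y\}\times\R$ lies in $\cH_{n(y)}$ for almost every $y$.

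By the Lax--Milgram lemma there is an $X\in\cH$ with $AX+g_{\xi_0}\in\ker D^*$. By the last observation and uniqueness in \eqref{cell}, it is the function in the statement. Given $\varepsilon>0$, we can therefore choose continuous functions $\chi$ and $\Psi$ with compact support such that
\[
\norm{X-D\chi}\le\varepsilon,\qquad\norm{AX+g_{\xi_0}-\cC\Psi}\le\varepsilon .
\]

Let $v_h\in V_h$ have the nodal values $h\chi^h$. Define $\cC_h$ like $\cC$, with the lattice operator $hD_h$ in place of $D$. Lattice shifts commute, so
\begin{equation}\label{divfree}
\langle\cC_h\Psi^h,D_hv\rangle_h=0\qquad\forall v\in V_h .
\end{equation}
Near $\Gamma$ we have $\pi(z+hm)=\pi z+O(h)$ and $s(z+hm)/h=s(z)/h+n(z)\cdot m+O(h)$. By uniform continuity, $D_hv_h-(D\chi)^h$ and $\cC_h\Psi^h-(\cC\Psi)^h$ tend to zero uniformly. Both are supported on $O(h^{1-d})$ nodes, so their $|\cdot|_h$-norms tend to zero. Lemma \ref{lem:cons} and \eqref{rules} now give
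\[
R_h:=A_hD_hv_h+g_h-\cC_h\Psi^h\ \Rightarrow\ AD\chi+g_{\xi_0}-\cC\Psi ,
\]
and the limit has norm at most $C\varepsilon$.

Put $v=e_h-v_h$. By \eqref{equiv}, \eqref{erreq} and \eqref{divfree},
\[
c|D_hv|_h^2\le\langle A_hD_hv,D_hv\rangle_h
=h^{-1}(f,E_hv-v)-\langle R_h,D_hv\rangle_h
\le(Ch^{1/2}+|R_h|_h)\,|D_hv|_h .
\]
Hence $\limsup|D_he_h-(D\chi)^h|_h\le C\varepsilon$. Since $\varepsilon$ is arbitrary, $D_he_h\Rightarrow X$.
\end{proof}

Define a compact self-adjoint operator $S_1$ on $L^2(\Omega)$ by
\begin{equation}\label{S1}
(S_1f,\phi)=\int_\Gamma\bM(n)\,\xi(Sf)\cdot\xi(S\phi).
\end{equation}
We can now prove the main result.

\begin{theorem}\label{th:main}
Assume (H1)--(H3) and (G).
\begin{enumerate}
\item[(i)] For every $f\in L^2(\Omega)$ and $u=Sf$,
\[
\lim_{h\to0}h^{-1}a_h(u_h-I_hu,u_h-I_hu)=\int_\Gamma\bQ(n)\xi(u)\cdot\xi(u).
\]
\item[(ii)] $\norm{S_h-S-hS_1}_{L^2(\Omega)\to L^2(\Omega)}=o(h)$.
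\item[(iii)] Let $\mu$ be an eigenvalue of $-\nabla\cdot\beta\nabla$, and let $u_1,\dots,u_J$ be an $L^2$-orthonormal basis of its eigenspace. Exactly $J$ eigenvalues of the problem $a_h(u_h,v)=\mu_h(E_hu_h,E_hv)$ converge to $\mu$. They satisfy
\[
\mu_{h,j}=\mu-h\theta_j+o(h),
\]
where $\theta_1,\dots,\theta_J$ are the eigenvalues of the matrix $\big(\int_\Gamma\bM(n)\xi(u_i)\cdot\xi(u_l)\big)_{i,l}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ and $\phi$ be as in the two preceding lemmas. Let $w_h$ solve \eqref{scheme} with data $\phi$, and put $e_h'=w_h-I_hw$. Lemma \ref{lem:layer}, \eqref{rules} and \eqref{QPM} give
\begin{equation}\label{ee}
h^{-1}a_h(e_h,e_h')=\langle A_hD_he_h,D_he_h'\rangle_h\to\int_\Gamma\bQ(n)\xi_0\cdot\xi_0' .
\end{equation}
Taking $\phi=f$ independent of $h$ proves (i).

By symmetry of $a_h$,
\[
(S_hf,\phi)=a_h(u_h,w_h)=(f,E_hI_hw)+(\phi,E_hI_hu)-a_h(I_hu,I_hw)+a_h(e_h,e_h').
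\]
Also $(Sf,\phi)=(f,w)+(\phi,u)-a(u,w)$. Subtracting, we obtain
\begin{equation}\label{identity}
\begin{split}
(S_hf-Sf,\phi)={}&(f,E_hI_hw-w)+(\phi,E_hI_hu-u)\\
&-\big(a_h(I_hu,I_hw)-a(u,w)\big)+a_h(e_h,e_h').
\end{split}
\end{equation}
The first two terms are $O(h^{3/2})$ by Lemma \ref{lem:cons}. From \eqref{excess} and \eqref{ee} we conclude that $h^{-1}(S_hf-Sf,\phi)\to(S_1f_0,\phi_0)$. Since $S_1$ is compact, $(S_1f,\phi)$ has the same limit.

If (ii) failed, there would be a sequence $h\to0$ and unit vectors $f$ and $\phi$, depending on $h$, with $|((S_h-S-hS_1)f,\phi)|\ge ch$. A weakly convergent subsequence would contradict what we have just shown. This proves (ii).

The operator $S_h$ is self-adjoint, and its nonzero eigenvalues are the numbers $1/\mu_h$. By (ii) and the min-max principle, they differ from those of $S+hS_1$ by $o(h)$. By first order perturbation theory \cite{Kato}, the $J$ eigenvalues of $S+hS_1$ near $1/\mu$ are $1/\mu+h\kappa_j+o(h)$, where the $\kappa_j$ are the eigenvalues of the matrix $((S_1u_i,u_l))_{i,l}$. Since $Su_i=u_i/\mu$, we have $\kappa_j=\theta_j/\mu^2$. Taking reciprocals gives (iii).
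\end{proof}

\begin{remark}\label{rem:pde}
Let $v=S_1f$. Taking $\phi=-\beta\Delta w$ in \eqref{S1}, with $w\in C_c^\infty(\Omega\setminus\Gamma)$, shows that $v$ is harmonic in $\Omega^\pm$. In fact, \eqref{S1} is the very weak form of the interface problem with $v=0$ on $\partial\Omega$ and
\[
[v]=n\cdot\bM\xi(u),\qquad[\beta\partial_nv]=\operatorname{div}_\Gamma\big((I-nn^T)\bM\xi(u)\big).
\]
To first order, the method behaves as if $\Gamma$ carried a thin layer whose properties depend on its orientation relative to the mesh. Part (ii) also justifies extrapolation: $2S_{h/2}-S_h=S+o(h)$.
\end{remark}

We now apply the theorem to the two families of Section 2.

\begin{theorem}\label{th:classic}
Consider the classic linear or bilinear IFE method for $d=2$, or the classic trilinear IFE method for $d=3$, with any fixed $\sigma^0\ge0$. Assume (G). Let $f\in L^2(\Omega)$ be such that $\xi(u)$ is not identically zero on $\Gamma$; it suffices that $\int_{\Omega^-}f\ne0$. Then
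\[
\norm{u-S_hf}_h=(c_1+o(1))\,h^{1/2},\qquad\norm{u-S_hf}_{L^2(\Omega)}=(c_2+o(1))\,h,
\]
where
\[
c_1^2=\int_\Gamma\bQ(n)\xi(u)\cdot\xi(u)>0,\qquad c_2=\norm{S_1f}_{L^2(\Omega)}\ge\frac{c_1^2}{\norm{f}_{L^2(\Omega)}} .
\]
Moreover, all the numbers $\theta_j$ in Theorem \ref{th:main} are nonnegative, and $\theta_1>0$ for the lowest eigenvalue.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:linear} and \ref{lem:multi} and by (G), the matrix $\bM(n(y))=\bQ(n(y))$ is positive definite for almost every $y\in\Gamma$. Hence $(S_1f,f)=c_1^2>0$, and the $L^2$ statement follows from Theorem \ref{th:main}(ii).

For the energy norm, we show that $\norm{u-E_hI_hu}_h\le Ch\norm{u}_2$. On an element $T\subset K_z$ with $z\in\cB_h$, apply Lemma \ref{lem:local} with $s_0=s_T$. Then $E_hI_hU_z=U_z$ on $T$, so
\[
u-E_hI_hu=(u-U_z)-E_hI_h(u-U_z).
\]
By \eqref{ife}, \eqref{loc1} and \eqref{loc2}, this function is bounded by $Ch\delta_z$ on $T$, and its gradient has $L^2(T)$-norm at most $Ch^{d/2}(\delta_z+h^{1/2}|\xi_z|)$. Summing with \eqref{sums} bounds the contribution of the band to both terms of \eqref{norm} by $Ch^2\norm{u}_2^2$. The other elements are standard. Since $\norm{E_he_h}_h^2=a_h(e_h,e_h)$, the energy statement follows from Theorem \ref{th:main}(i).

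Finally, $\int_\Gamma\xi(u)\cdot n=-\int_{\Omega^-}f$. This gives the sufficient condition. It also shows that $\xi(u)\not\equiv0$ for the first eigenfunction, which is positive.
\end{proof}

\begin{theorem}\label{th:average}
Consider an averaged coefficient method, and assume (G). Then $S_1\ne0$. For every $f$ outside the proper closed subspace $\ker S_1$, there is a ball $\Omega'$ at positive distance from $\Gamma$ such that $h^{-1}\norm{u-u_h}_{L^2(\Omega')}$ has a positive limit. This applies in particular whenever $\partial_nu=0$ and $\nabla_\Gamma u\not\equiv0$ on $\Gamma$.
\end{theorem}
\begin{proof}
For such a solution $\xi(u)$ is tangential, so $(S_1f,f)>0$ by Lemma \ref{lem:avg} and (G). Solutions of this kind exist. Indeed, let $\eta$ be a smooth cutoff with small support that equals $1$ near $0$. For $b_0\in\R^d$ and $q_0\in\R$, the function
\begin{equation}\label{example}
u(x)=\eta(s(x))\big(b_0\cdot\pi x+q_0\psi(s(x))\big)
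\end{equation}
lies in $\tH^2(\Omega)$, satisfies \eqref{jump}, and has $\xi(u)=(I-nn^T)b_0+q_0n$. Take $q_0=0$ and $b_0\ne0$. If $S_1f\ne0$, choose a ball $\Omega'$ away from $\Gamma$ on which $S_1f$ is not identically zero, and use Theorem \ref{th:main}(ii).
\end{proof}

The last theorem characterizes the methods that are optimal in the energy norm.

\begin{theorem}\label{th:patch}
Assume (H1)--(H3) and (G).
\begin{enumerate}
\item[(i)] If the method fails the patch test, then for every $f$ outside a proper closed subspace of $L^2(\Omega)$,
\[
ch^{1/2}\le\norm{\nabla(u_h-I_hu)}_{L^2(\Omega)}\le Ch^{1/2}
\]
for all small $h$, with constants depending on $f$.
\item[(ii)] If the method passes the patch test, $A$ is Lipschitz continuous and $\varepsilon_h\le Ch$, then
\[
\norm{\nabla(u_h-I_hu)}_{L^2(\Omega)}\le Ch\norm{u}_3\qquad\text{whenever }u\in\tH^3(\Omega).
\]
\end{enumerate}
\end{theorem}
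\begin{proof}
(i) Suppose $r_\xi\not\equiv0$ for $n=n_0$ and $\xi=b_0+q_0n_0$. There is a point $y_0\in\Gamma$ with normal $n_0$. For the solution \eqref{example}, the field $\xi(u)$ is continuous and equals $\xi$ at $y_0$. By \eqref{var} and the continuity of the residual, $\int_\Gamma\bQ\xi(u)\cdot\xi(u)>0$. This integral is a continuous nonnegative quadratic form in $f$, so its zeros form a proper closed subspace. Now use Theorem \ref{th:main}(i) and \eqref{equiv}.

(ii) Let $\varphi_z\in V_h$ be the nodal basis function of a node $z$ with $|s(z)|\le2Lh$. In $a_h(I_hu,\varphi_z)$, replace $u$ by $U_z$, and replace the matrices $A_h$ by those of the tangent plane at $\pi z$. By \eqref{loc1} and the hypotheses, this changes the value by at most $Ch^{d-1}(\delta_z+h|\xi_z|)\le Ch^{d-1}\delta_z$. The new value is $h^{d-1}r_{\xi_z}(s(z)/h)=0$. Since $f=-\beta\Delta u$ on each side, it follows that
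\[
|a_h(I_hu,\varphi_z)-(f,\varphi_z)|\le Ch^{d/2}\norm{u}_{2,\omega_z}.
\]
Given $v\in V_h$, let $v_1$ be the sum of $v(z)\varphi_z$ over these nodes, and let $v_2=v-v_1$. Let $\omega$ be the union of the balls $\omega_z$. By \eqref{strip},
\[
\norm{u}_{2,\omega}\le Ch^{1/2}\norm{u}_3,\qquad
h\norm{\nabla v_1}_{L^2(\Omega)}\le C\norm{v}_{L^2(\omega)}\le Ch^{1/2}\norm{\nabla v}_{L^2(\Omega)} .
\]
Therefore $|a_h(I_hu,v_1)-(f,v_1)|\le C\norm{u}_{2,\omega}\norm{v}_{L^2(\omega)}\le Ch\norm{u}_3\norm{\nabla v}_{L^2(\Omega)}$.

Since $D_hv_2=0$ on the band, we also have
\begin{align*}
|a_h(I_hu,v_2)-(f,v_2)|&=\Big|\int_{\Omega_h}\beta\nabla(I_hu-u)\cdot\nabla(v-v_1)\Big|\\
&\le Ch\norm{u}_2\norm{\nabla v}_{L^2(\Omega)}+Ch\norm{u}_{2,\omega}\norm{\nabla v_1}_{L^2(\Omega)}
\le Ch\norm{u}_3\norm{\nabla v}_{L^2(\Omega)} .
\end{align*}
Finally, $|(f,E_hv-v)|\le Ch\norm{u}_2\norm{\nabla v}_{L^2(\Omega)}$. Taking $v=e_h$ and using \eqref{equiv} completes the proof.
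\end{proof}

\begin{remark}\label{rem:flat}
Condition (G) is not needed for the lower bounds. The set $\Gamma_0$ where the curvature is nonzero is always open and nonempty. Lemma \ref{lem:equi} holds for $F$ supported in $\Gamma_0\times\R$, and the estimates \eqref{gh} and \eqref{bandP} do not use (G). For $\chi\in C_c(\Gamma_0\times\R)$, let $v_h$ have the nodal values $h\chi^h$. From $a_h(e_h,e_h)\ge2a_h(e_h,v_h)-a_h(v_h,v_h)$ and \eqref{erreq}, we get
\[
\liminf_{h\to0}h^{-1}a_h(e_h,e_h)\ge-2\langle g_{\xi(u)},D\chi\rangle-\langle AD\chi,D\chi\rangle .
\]
The supremum of the right side over $\chi$ is $\int_{\Gamma_0}\bQ\xi(u)\cdot\xi(u)$. For the classic IFE methods $P\equiv0$, so \eqref{bandP} and \eqref{identity} give $(S_hf-u,f)=a_h(e_h,e_h)+o(h)$. Thus, for every $C^3$ interface, their errors are at least $ch^{1/2}$ in the energy norm and $ch$ in the $L^2$-norm as soon as $\xi(u)\not\equiv0$ on $\Gamma_0$.
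\end{remark}

\section{Numerical examples}

We have made no new computations, but the data published in \cite[Section 5]{LLZ} provide a check. That example uses bilinear elements on $(-1,1)^2$ with $h=2/N$, a circular interface, and $(\beta^-,\beta^+)=(1,10)$. The solution is radial with nonzero flux on $\Gamma$. Its boundary values are not zero, but this does not change the error equation \eqref{erreq}.

The errors are reported in the broken $H^1$-seminorm. The element matrices of this seminorm converge as in (H3). By Lemma \ref{lem:layer}, the squared error of the classic method divided by $h$ should therefore tend to a positive constant. Let $\mathcal E_{\rm cl}$ and $\mathcal E_{\rm pp}$ be the reported errors of the classic and the symmetric partially penalized method. Since $\mathcal E_{\rm pp}=O(h)$, subtracting $\mathcal E_{\rm pp}^2$ does not affect the limit, and it removes most of the ordinary approximation error.

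\begin{table}[ht]
\centering
\caption{Errors reported in \cite{LLZ}, and the quantity predicted to converge.}
\smallskip
\begin{tabular}{|r|c|c|c|}
\hline
$N$ & $\mathcal E_{\rm cl}$ & $\mathcal E_{\rm pp}$ & $(\mathcal E_{\rm cl}^2-\mathcal E_{\rm p p}^2)/h$\\
\hline
80 & $1.6596\cdot10^{-2}$ & $1.6386\cdot10^{-2}$ & $2.77\cdot10^{-4}$\\
160 & $8.4072\cdot10^{-3}$ & $8.2081\cdot10^{-3}$ & $2.65\cdot10^{-4}$\\
320 & $4.2566\cdot10^{-3}$ & $4.1071\cdot10^{-3}$ & $2.00\cdot10^{-4}$\\
640 & $2.2267\cdot10^{-3}$ & $2.0544\cdot10^{-3}$ & $2.36\cdot10^{-4}$\\
1280 & $1.1795\cdot10^{-3}$ & $1.0274\cdot10^{-3}$ & $2.15\cdot10^{-4}$\\
2560 & $6.6893\cdot10^{-4}$ & $5.1377\cdot10^{-4}$ & $2.35\cdot10^{-4}$\\
\hline
\end{tabular}
\end{table}

The last column stays near $2.3\cdot10^{-4}$ while $h$ decreases by a factor of $32$. Its small size also suggests why the failure was hard to detect. Since $\mathcal E_{\rm pp}\approx0.66\,h$, the term of order $h^{1/2}$ becomes the larger one only for $N$ beyond about $3800$.

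\appendix
\section{A proof of Lemma \ref{lem:local}}\label{app}

We drop the index $z$. Let $p^\pm$ be the affine function such that $u^\pm-p^\pm$ and its gradient have mean zero on $\omega$. The Poincar\'e inequality, the embedding $H^2\subset C^0$ for $d\le3$, and the trace inequality give, after scaling,
\begin{gather*}
\norm{u^\pm-p^\pm}_{L^\infty(\omega)}\le Ch\delta,\qquad
\norm{\nabla(u^\pm-p^\pm)}_{L^2(\omega)}\le Ch^{d/2}\delta,\\
\frac1{|\Gamma\cap\omega|}\int_{\Gamma\cap\omega}|\nabla(u^\pm-p^\pm)|\le C\delta .
\end{gather*}
Also $h|\nabla p^\pm|\le Ch^{1-d/2}\norm{\nabla u^\pm}_{L^2(\omega)}\le C\delta$. Consequently $h$ times the mean of $|\xi(u)|$ over $\Gamma\cap\omega$ is at most $C\delta$. In particular $h|\xi_z|\le C\delta$.

Let $J^\pm(n)=I-nn^T+nn^T/\beta^\pm$. The jump conditions say that $\nabla u^\pm=J^\pm(n)\xi(u)$ on $\Gamma$. The two affine pieces $U^\pm$ of $U$ have the gradients $J^\pm(n_0)\xi_z$. The assumption on $s_0$ implies $|n-n_0|\le Ch$ on $\omega$. Averaging over $\Gamma\cap\omega$ therefore gives
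\begin{equation}\label{grad}
|\nabla p^\pm-\nabla U^\pm|\le C\delta .
\end{equation}

Let $\omega'$ be the subset of $\omega$ where $|s_0|\le Ch^2$. It contains $\pi z$ and every point at which $s$ and $s_0$ have different signs, and its volume is $O(h^{d+1})$. On $\omega'$ we have $|U^+-U^-|\le Ch^2|\xi_z|\le Ch\delta$. Since $u^\pm(\pi z)=U(\pi z)$, it follows that $|p^\pm-U^\pm|\le Ch\delta$ at $\pi z$, and by \eqref{grad} on all of $\omega$. Hence
\[
\norm{u^\pm-U^\pm}_{L^\infty(\omega)}\le Ch\delta,\qquad
\norm{\nabla(u^\pm-U^\pm)}_{L^2(\omega)}\le Ch^{d/2}\delta .
\]
Outside $\omega'$, the functions $u$ and $U$ use pieces with the same sign. On $\omega'$, exchanging $U^+$ and $U^-$ changes the value by at most $Ch\delta$, and it changes the gradient and the flux by at most $C|\xi_z|$. The latter change has $L^2(\omega')$-norm at most $Ch^{(d+1)/2}|\xi_z|$. This proves \eqref{loc1} and \eqref{loc2}.\qed

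\end{document}
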